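\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Directions of Strong Transitivity of Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular automaton is \emph{strongly transitive} if the forward images of every nonempty open set cover the full shift. For additive automata this property is preserved by taking powers and by composing with translations, and it has been asked whether the same holds for all cellular automata. We show that it holds for powers and fails for translations, in every dimension. In dimension one, every open interval with rational or infinite endpoints is realized as the set of rational directions in which some automaton is strongly transitive. In higher dimensions, this set can be a single point. In particular, a strongly transitive cellular automaton need not be locally eventually onto.
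\end{abstract}

\section{Introduction}

\subsection{Strong Transitivity}

Let $\Sigma$ be a finite alphabet, and let $\Z^d$ act on the full shift $X = \Sigma^{\Z^d}$ by the translations $(\sigma^v x)_i = x_{i-v}$. A cellular automaton (CA for short) is a continuous map $f : X \to X$ that commutes with them. It is \emph{strongly transitive} if
\[ \bigcup_{n \geq 0} f^n(U) = X \]
for every nonempty open $U \subseteq X$. Equivalently, the iterated preimages of every configuration are dense. It is \emph{locally eventually onto} if every such $U$ satisfies $f^n(U) = X$ for some $n$. The second property is the uniform version of the first: the time at which a configuration is reached from $U$ can be chosen independently of the configuration.

Strong transitivity is well understood in the presence of algebraic structure. Manzini and Margara \cite{MaMa99} characterized it for linear automata over $\Z/m\Z$, and Castronuovo, Dennunzio and Margara \cite{CaDeMa26} have recently studied its characterization and decidability for group cellular automata. For general one-dimensional rules, Haugland, Larsen, Omland and Rustad \cite{HaLaOmRu26} give a checkable sufficient condition for being locally eventually onto.

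\subsection{Powers and Translations}

If an additive automaton $f$ over a finite abelian group is strongly transitive, then so are its powers $f^q$ and its translates $\sigma^v f$. The question of whether this extends to arbitrary cellular automata was raised in the work on the additive case, and is recalled in \cite[Section 1]{CaDeMa26}, where the original references can be found.

The question is closely tied to uniformity. We have $(\sigma^v f)^n(U) = \sigma^{nv} f^n(U)$, so every translate of a locally eventually onto automaton is again locally eventually onto. A counterexample must therefore reach every configuration from every open set, but not at a common time.

It is convenient to use the language of directional dynamics, which Sablik \cite{Sa08} developed for equicontinuity and expansivity. We define the set of \emph{directions of strong transitivity} of $f$ as
\[ D(f) = \{ v/q \;|\; v \in \Z^d,\ q \geq 1,\ \sigma^v f^q \text{ is strongly transitive} \} \subseteq \Q^d. \]
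A positive answer to the question would mean that $D(f)$ is always $\emptyset$ or $\Q^d$.

\subsection{Our Results}

We settle both parts of the question. The part about powers has a positive answer, given in Theorem~\ref{thm:Powers}.

\bigskip\noindent
\textsc{Theorem.}
\textit{Let $f$ be a cellular automaton on $\Sigma^{\Z^d}$ and $q \geq 1$. Then $f$ is strongly transitive if and only if $f^q$ is.}
\bigskip

Our main result is that the part about translations has a negative answer. The following combines Theorems~\ref{thm:HalfLine} and~\ref{thm:Intervals}.

\bigskip\noindent
\textsc{Theorem.}
\textit{There is a one-dimensional cellular automaton $f$ on $88$ symbols such that $f$ is strongly transitive and $\sigma f$ is not. More generally, for every nonempty open interval $I \subseteq \R$ with endpoints in $\Q \cup \{\pm\infty\}$, there is a one-dimensional cellular automaton $g$ with $D(g) = I \cap \Q$.}
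\bigskip

The choice $I = (-1,1)$ gives a strongly transitive automaton none of whose other translates is strongly transitive. We also obtain the following separation.

\bigskip\noindent
\textsc{Corollary.}
\textit{A strongly transitive cellular automaton need not be locally eventually onto.}
\bigskip

In higher dimensions the dependence on the direction can be as strong as possible, by Theorem~\ref{thm:Higher}.

\bigskip\noindent
\textsc{Theorem.}
\textit{For every $d \geq 2$ there is a cellular automaton $g$ on a full $\Z^d$-shift with $D(g) = \{0\}$.}

\subsection{Outline of Methods}

We follow the automaton backward in time, and regard the choice of a preimage as a move that we make. Our automaton has three tracks. Two of them, the \emph{mask} and the \emph{control}, run linear rules, and at each backward step they let us issue a command at one location of our choice. The commands act on the third track, the \emph{tape}, where they move markers called \emph{heads} and make them write symbols. Each command has side effects all along the line, and the mask is used to keep these away from the cells already written.

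Commands have no effect inside a blank region of the tape. A blank right half-line whose end is protected by a special head can only be consumed from that end, at speed at most one. Every fixed cell is eventually reached, but a window that moves right at speed one stays blank forever. This makes $\sigma f$ fail to be strongly transitive.

The difficulty is that translates of such a half-line converge to the completely blank tape, which must not stay blank if $f$ is to be strongly transitive. To separate the two cases, we let the tape run a sum rule that is switched off at the heads. Controlled sums of this kind are a standard device, used for instance by Kari \cite{Ka94}. The blank tape then has a nonblank preimage, while a protected half-line does not.

\section{Preliminaries}

We write $\Z_n = \Z/n\Z$ and $\N = \{0,1,2,\ldots\}$. Intervals $[a,b]$ consist of integers, and $[a,a-1]$ is empty. All alphabets have at least two symbols, and in dimension one we write $\sigma = \sigma^1$. An \emph{$n$-fold preimage} of $x$ under $f$ is a point of $f^{-n}(x)$. We will often use the identity
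\begin{equation}
\label{eq:Direction}
(\sigma^v f^q)^n(U) = f^{qn}(\sigma^{nv} U).
\end{equation}

\subsection{Two Linear Automata}

Define $E_0$ on $\Z_2^\Z$ and $E_1$ on $\Z_{11}^\Z$ by
\[ E_e(y)_i = y_{i-1} + y_{i+e}, \qquad e \in \{0,1\}. \]
The following properties are familiar from the theory of permutive rules \cite{He69}.

\begin{lemma}
\label{lem:Linear}
Let $e \in \{0,1\}$, $n \geq 1$ and $b \geq a-1$. If $y'$ agrees with $E_e^n(y)$ on $[a,b]$, then $y'$ has an $n$-fold preimage under $E_e$ that agrees with $y$ on $[a-n, b+en]$. In particular:
\begin{enumerate}
\item $E_e$ is an open map.
\item Every configuration has an $n$-fold preimage with any prescribed contents on a given interval of length at most $(1+e)n$.
\item A configuration that vanishes on $[a,b]$ has a preimage that vanishes on $[a-1,b+e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction it is enough to consider $n = 1$. Set $\hat y = y$ on $[a-1,b+e]$, so that the equations $y'_i = \hat y_{i-1} + \hat y_{i+e}$ hold for $i \in [a,b]$. The equations for $i = b+1, b+2, \ldots$ successively determine $\hat y_{i+e}$, and those for $i = a-1, a-2, \ldots$ determine $\hat y_{i-1}$. This gives the preimage. The three consequences follow by taking $[a,b]$ large, $[a,b]$ empty, and $y = 0^\Z$, respectively.
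\end{proof}

\subsection{A Controlled Sum}

Let $Z = \Z_2 \times \Z_2$. A symbol $(u,h) \in Z$ is a \emph{head} if $h = 1$. We call $0 = (0,0)$ the \emph{blank} and the head $\ast = (0,1)$ the \emph{guard}. For $z = (u_i,h_i)_{i \in \Z}$, define
\[ K(z)_i = (u_i + (1-h_i)u_{i-1},\ h_i). \]
Thus $z$ is a $K$-preimage of $z' = (u'_i,h'_i)_{i \in \Z}$ if and only if
\begin{equation}
\label{eq:K}
h_i = h'_i \quad\text{and}\quad u_i = u'_i + (1-h_i)u_{i-1} \qquad \text{for all } i \in \Z.
\end{equation}
In particular, $z$ and $K(z)$ have their heads at the same positions.

\begin{lemma}
\label{lem:K}
The automaton $K$ has the following properties.
\begin{enumerate}
\item It is surjective and preserves the uniform Bernoulli measure.
\item If $z'$ has no head in $(-\infty,i]$, then it has a preimage $z$ with $z_i \neq 0$.
\item For each $L \geq 1$ there is a permutation $\kappa$ of the set of words in $Z^L$ that begin with a head, such that whenever $z'$ has a head at $\ell$, every preimage $z$ of $z'$ satisfies $z|_{[\ell,\ell+L-1]} = \kappa(z'|_{[\ell,\ell+L-1]})$.
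\item If $K(z)$ has heads arbitrarily far to the left, then $K$ maps every neighborhood of $z$ onto a neighborhood of $K(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each value of $z_{a-1}$, the map $z|_{[a,b]} \mapsto K(z)|_{[a,b]}$ is a bijection by \eqref{eq:K}. This shows that the measure is preserved, and gives surjectivity by compactness. In the second claim, we choose $u_i = 1$ and solve \eqref{eq:K} in both directions, which is possible to the left since $h_j = 0$ for $j \leq i$. The third claim holds because the bijection above does not depend on $z_{a-1}$ when $z_a$ is a head.

For the last claim, let $[\ell,r]$ be an arbitrarily large interval such that $K(z)$ has a head at $\ell$. If $z'$ agrees with $K(z)$ on $[\ell,r]$, then it has a preimage by the first claim, and this preimage agrees with $z$ on $[\ell,r]$ by the third.
\end{proof}

\section{Powers}

In this section we prove the positive half of the result. The use of distant translates below is the usual argument showing that transitive cellular automata are weakly mixing; see Moothathu \cite{Mo05}.

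\begin{theorem}
\label{thm:Powers}
A cellular automaton $g$ on $X = \Sigma^{\Z^d}$ is strongly transitive if and only if $g^q$ is, for any $q \geq 1$.
\end{theorem}

\begin{proof}
Strong transitivity of $g^q$ clearly implies that of $g$. Suppose that $g$ is strongly transitive. It is surjective, since each point is reached from an open set that does not contain it. Applying strong transitivity to an $N$-fold preimage of $x$, we see that for every $x \in X$ and every nonempty open $W$, there are arbitrarily large $n$ with $x \in g^n(W)$.

We claim that for all nonempty open $V, U \subseteq X$, the set of $n$ with $V \cap g^{-n}(U) \neq \emptyset$ meets every residue class modulo $q$. Each $g^{-j}(U)$ is nonempty and open. Hence, if $v_0, \ldots, v_{q-1} \in \Z^d$ are far enough apart, the open sets
\[ V' = \bigcap_{j<q} \sigma^{v_j} V \qquad\text{and}\qquad U' = \bigcap_{j<q} \sigma^{v_j} g^{-j}(U) \]
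are nonempty. Choose $y \in V'$ and $n \in \N$ with $g^n(y) \in U'$. Then $\sigma^{-v_j} y \in V \cap g^{-(n+j)}(U)$ for each $j < q$, which proves the claim.

Now fix a nonempty open $U$. Using the claim $q$ times, we find $n_j \equiv j \pmod q$ such that $W = \bigcap_{j<q} g^{-n_j}(U)$ is nonempty. Given $x \in X$, write $x = g^n(y)$ with $y \in W$ and $n \geq \max_j n_j$, and let $j \equiv n \pmod q$. Then $x \in g^{n-n_j}(U)$, and $q$ divides $n - n_j$.
\end{proof}

It follows that $v/q \in D(g)$ if and only if $\sigma^v g^q$ is strongly transitive, whichever way the direction is written as a fraction.

\section{The Automaton}

A pair in $Z \times Z$ is \emph{guarded} if its rightmost nonblank entry is $\ast$. There are five guarded pairs, namely $(\ast,0)$ and the pairs $(w,\ast)$ for $w \in Z$. Fix a permutation $\tau$ of $Z \times Z$ with exactly three cycles: the fixed point $(0,0)$, the five guarded pairs, and the remaining ten pairs. Then $\tau^{10}$ is the identity.

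Let $\Sigma = \Z_2 \times \Z_{11} \times Z$, which has $88$ elements. We write a configuration of $X = \Sigma^\Z$ as $x = (m,c,z)$, and call the three tracks its \emph{mask}, \emph{control} and \emph{tape}. The heads of $x$ are those of its tape.

\begin{definition}
A site $i \in \Z$ is \emph{active} in $(m,c,z)$ if $m_i = 1$, $c_i \neq 0$ and $c_{i+1} = 0$. Let $R : X \to X$ be the map that applies $\tau^{-c_i}$ to the pair $(z_i,z_{i+1})$ for every active site $i$, where $c_i$ is read as an element of $\{1,\ldots,10\}$, and changes nothing else. We define
\[ f = (E_0 \times E_1 \times K) \circ R. \]
\end{definition}

Two adjacent sites cannot both be active, so the modified pairs are disjoint. Since $R$ does not change the mask or the control, it is a reversible CA, and $f$ is a surjective CA. From now on, $f$ always denotes this automaton.

The preimages of $(m',c',z')$ under $f$ are obtained as follows. We choose preimages $m$, $c$ and $\tilde z$ of the three tracks under $E_0$, $E_1$ and $K$, and form $z$ from $\tilde z$ by applying $\tau^{c_i}$ to $(\tilde z_i, \tilde z_{i+1})$ at each site $i$ that is active for $m$ and $c$. We call the passage from $(m',c',z')$ to $(m,c,z)$ a \emph{backward step}. The three choices are independent, so $c$ may be chosen after $\tilde z$ is known. Note also that $z_i = \tilde z_i$ unless $i-1$ or $i$ is active.

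We first describe the obstruction. For $p \in \Z$, let
\[ H_p = \{ (m,c,z) \in X \;|\; z_p = \ast \text{ and } z_i = 0 \text{ for all } i > p \}. \]

\begin{lemma}
\label{lem:Guard}
We have $f^{-1}(H_p) \subseteq H_{p-1} \cup H_p \cup H_{p+1}$. Consequently, the tape of every $n$-fold preimage of a point of $H_p$ is blank at all positions $i > p+n$.
\end{lemma}

\begin{proof}
Consider a backward step from a point of $H_p$. By \eqref{eq:K}, we have $\tilde z_p = \ast$ and $\tilde z_i = 0$ for $i > p$. Active sites to the right of $p$ have no effect, since $\tau$ fixes $(0,0)$, and active sites to the left of $p-1$ do not affect $[p,\infty)$. If neither $p-1$ nor $p$ is active, the preimage is thus in $H_p$. Otherwise exactly one of them, say $i$, is active. The pair $(\tilde z_i, \tilde z_{i+1})$ is guarded, hence so is $(z_i,z_{i+1})$, and the tape is blank to the right of $i+1$. The preimage is then in $H_i \cup H_{i+1}$.
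\end{proof}

\section{Choosing Backward Orbits}

In this section we show that a single head lets us reach any open set by backward steps, in a time that does not depend on the rest of the configuration. We begin with the effect of one command.

\begin{lemma}
\label{lem:Write}
Let $(m',c',z') \in X$, $i \in \Z$ and $w \in Z$. Let $m$ be an $E_0$-preimage of $m'$ with $m_i = 1$, and let $\tilde z$ be a $K$-preimage of $z'$ with $(\tilde z_i,\tilde z_{i+1}) \neq (0,0)$. Then these choices can be completed to a backward step after which $z_i = w$ and $z_{i+1}$ is a head.
\end{lemma}

\begin{proof}
The guarded cycle of $\tau$ contains $(w,\ast)$, and the cycle of length ten contains $(w,(1,1))$. Hence $\tau^k(\tilde z_i,\tilde z_{i+1})$ is one of these two pairs for some $k \in \{1,\ldots,10\}$. By Lemma~\ref{lem:Linear}(2), the control $c'$ has a preimage with $c_i = k$ and $c_{i+1} = 0$. The site $i$ is then active, and the step has the desired effect.
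\end{proof}

We refer to this as \emph{writing $w$ at $i$}. A mask preimage with $m_i = 1$ always exists by Lemma~\ref{lem:Linear}(2), and the condition on $\tilde z$ is automatic if $z'$ has a head at $i$ or $i+1$.

\begin{corollary}
\label{cor:Heads}
Let $x \in X$.
\begin{enumerate}
\item If $x$ has a head at $p$ and $|k-p| \leq t$, then $x$ has a $t$-fold preimage with a head at $k$.
\item For every $a \in \Z$, some preimage of $x$ has a head at a position $p \leq a$.
\end{enumerate}
\end{corollary}

\begin{proof}
If there is a head at $p$, then writing $\ast$ at $p$ gives a preimage with heads at $p$ and $p+1$, and writing $\ast$ at $p-1$ gives one with a head at $p-1$. The first claim follows by induction on $t$. It implies the second if $x$ has a head in $(-\infty,a]$. If it has none, then Lemma~\ref{lem:K}(2) gives $\tilde z$ with $\tilde z_a \neq 0$, and we write $\ast$ at $a$.
\end{proof}

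The next lemma is the central step. We write a word from left to right, using the mask and the control in turn to protect the part that is finished.

\begin{lemma}
\label{lem:Cylinder}
Let $x^* = (m^*,0^\Z,z^*)$ have a head at $\ell$, and let $r \geq \ell$. There exists $T_0 \in \N$ such that every configuration with a head at $\ell$ has a $T_0$-fold preimage that agrees with $x^*$ on $[\ell,r]$.
\end{lemma}

\begin{proof}
Let $L = r-\ell+1$ and $P = (4^L)!$. Then $P \geq L+2$, and $\kappa^P$ is the identity for each permutation $\kappa$ of Lemma~\ref{lem:K}(3) on words of length at most $L$. For $i \in [\ell,r]$, let $Y_i$ be the set of configurations $(m,c,z)$ such that
\[ m = 0 \text{ on } [\ell,i-1], \qquad z = z^* \text{ on } [\ell,i], \qquad z_{i+1} \text{ is a head}. \]
A configuration with a head at $\ell$ has a preimage in $Y_\ell$, obtained by writing $z^*_\ell$ at $\ell$. We show that every point of $Y_i$ has a $2P$-fold preimage which lies in $Y_{i+1}$ if $i<r$, and which agrees with $x^*$ on $[\ell,r]$ if $i = r$. The lemma then holds with $T_0 = 1+2PL$. Starting from a point of $Y_i$, we make $2P$ backward steps in two phases.

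\emph{First phase: clearing the control.} At step $t \in [1,P]$, we choose a mask that vanishes on $[\ell-1,i-1]$ and a control that vanishes on $[i+1-t,i+t]$. Both choices are possible by Lemma~\ref{lem:Linear}(3), which at the first step is applied to $[\ell,i-1]$ and to the empty interval $[i+1,i]$, respectively. The sites in $[\ell-1,i-1]$ are inactive because of the mask, and the sites $i$ and $i+1$ because of the control. As $P \geq L+2$, the control vanishes on $[\ell-1,i+1]$ at the end of the phase.

\emph{Second phase: resetting the mask.} Choose a binary word $\mu$ on the interval $[\ell-1,i+1]$ as follows. If $i<r$, then $\mu = 0 \cdots 0 1$. If $i = r$, then $\mu$ is any word that agrees with $m^*$ on $[\ell,r]$. The interval has length at most $P$, so by Lemma~\ref{lem:Linear}(2) the current mask has a $P$-fold preimage $\hat m$ that contains $\mu$ there. At step $t \in [1,P]$ of this phase we use the mask $E_0^{P-t}(\hat m)$.

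During the first $P-1$ steps we keep the control equal to $0$ on $[\ell-1,i+1]$, using Lemma~\ref{lem:Linear}(3). Up to this point no site of $[\ell-1,i+1]$ has been active in either phase, so there is still a head at $i+1$. If $i<r$, then $\hat m_{i+1} = 1$, and we use the last step to write $z^*_{i+1}$ at $i+1$. The sites of $[\ell-1,i]$ are inactive in this step, since $\hat m$ vanishes there. If $i = r$, we keep the control equal to $0$ on $[\ell-1,r+1]$ in the last step as well.

In both cases, no site of $[\ell-1,i]$ is active in any of the $2P$ steps. The tape on $[\ell,i]$ initially begins with the head $z^*_\ell$, so each step acts on it by the permutation $\kappa$. It is therefore equal to $z^*|_{[\ell,i]}$ again at the end. If $i<r$, the final configuration is in $Y_{i+1}$. If $i = r$, all three of its tracks agree with those of $x^*$ on $[\ell,r]$.
\end{proof}

It remains to remove the assumptions on $x^*$. Since $f$ is not open, this requires a suitable choice of a point.

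\begin{lemma}
\label{lem:Interior}
For every nonempty open $U \subseteq X$, there exists $J \in \N$ such that $f^J(U)$ is a neighborhood of a point $(m^*,0^\Z,z^*)$ with heads arbitrarily far to the left.
\end{lemma}

\begin{proof}
We may assume that $U = U_1 \times U_2 \times U_3$ is a product of cylinders on the three tracks. Fix $m \in U_1$. By Lemma~\ref{lem:Linear}(2), there are $J$ and $c \in U_2$ with $E_1^J(c) = 0^\Z$.

The mask and the control evolve independently of the tape. Hence, for our fixed $m$ and $c$, the map that sends $z$ to the tape of $f^t(m,c,z)$ is a composition of copies of $K$ and of maps that apply fixed permutations to the contents of fixed disjoint pairs of cells. All of these preserve the uniform Bernoulli measure. Almost every tape has heads arbitrarily far to the left, and $U_3$ has positive measure. We can therefore choose $z \in U_3$ so that, for $x = (m,c,z)$, each of the points $f(x), \ldots, f^J(x)$ has heads arbitrarily far to the left.

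The map $R$ is a homeomorphism, and $E_0$ and $E_1$ are open. By Lemma~\ref{lem:K}(4), the automaton $f$ thus maps neighborhoods of $f^t(x)$ onto neighborhoods of $f^{t+1}(x)$ for each $t<J$. It follows that $f^J(U)$ is a neighborhood of $f^J(x)$, and this point has the required form.
\end{proof}

\begin{proposition}
\label{prop:Reach}
For every nonempty open $U \subseteq X$ there exists $T \in \N$ with the following property. If $x$ has a head at $p$, and $k \in \Z$ and $t \in \N$ satisfy $|k-p| \leq t$, then $x \in f^{t+T}(\sigma^k U)$.
\end{proposition}

\begin{proof}
Let $J$ and $x^* = (m^*,0^\Z,z^*)$ be given by Lemma~\ref{lem:Interior}. Choose an interval $[\ell,r]$ such that $x^*$ has a head at $\ell$, and every configuration that agrees with $x^*$ on $[\ell,r]$ is in $f^J(U)$. Let $T_0$ be given by Lemma~\ref{lem:Cylinder}, and set $T = |\ell|+T_0+J$. By Corollary~\ref{cor:Heads}(1) and Lemma~\ref{lem:Cylinder}, every configuration with a head at $0$ is in $f^T(U)$. Hence every configuration with a head at $k$ is in $f^T(\sigma^k U)$. By Corollary~\ref{cor:Heads}(1) again, $x$ has such a $t$-fold preimage.
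\end{proof}

\section{The Case of $\Z$}

We can now compute the directions of $f$ exactly.

\begin{theorem}
\label{thm:HalfLine}
We have $D(f) = (-\infty,1) \cap \Q$. Moreover, if $|v| < q$, then for every $x \in X$ and every nonempty open $U \subseteq X$ we have $x \in (\sigma^v f^q)^n(U)$ for all large enough $n$.
\end{theorem}

\begin{proof}
Suppose first that $v \geq q \geq 1$. Let $x \in H_0$ and $U = \{(m,c,z) \;|\; z_1 \neq 0\}$. If $x \in (\sigma^v f^q)^n(U)$ for some $n \in \N$, then by \eqref{eq:Direction} the point $x$ has a $qn$-fold preimage whose tape is nonblank at $vn+1 > qn$. This contradicts Lemma~\ref{lem:Guard}, so $\sigma^v f^q$ is not strongly transitive.

Suppose then that $v<q$. Let $x \in X$, let $U$ be nonempty and open, and let $T$ be given by Proposition~\ref{prop:Reach}. By Corollary~\ref{cor:Heads}(2), some preimage of $x$ has a head at a position $p$, which can be taken as far to the left as we wish. We apply the proposition to this preimage with $k = vn$ and $t = qn-T-1$. By \eqref{eq:Direction}, we obtain $x \in (\sigma^v f^q)^n(U)$ whenever
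\begin{equation}
\label{eq:Cone}
|vn-p| \leq qn-T-1.
\end{equation}
If $|v|<q$, then for any fixed $p$ this holds for all large $n$. If $v \leq -q$, we take $p<0$ and $n = \lceil p/v \rceil$. Then $|vn-p| < |v|$, and $n$ tends to infinity as $p \to -\infty$. Hence \eqref{eq:Cone} holds if $p$ is far enough to the left.
\end{proof}

In particular, $f$ is strongly transitive and $\sigma f$ is not. Since being locally eventually onto is preserved by translations and implies strong transitivity, we get the following.

\begin{corollary}
The automaton $f$ is strongly transitive but not locally eventually onto.
\end{corollary}

\begin{theorem}
\label{thm:Intervals}
For every nonempty open interval $I \subseteq \R$ with endpoints in $\Q \cup \{\pm\infty\}$, there is a one-dimensional cellular automaton $g$ with $D(g) = I \cap \Q$.
\end{theorem}

\begin{proof}
The automaton $E_1$ is locally eventually onto by Lemma~\ref{lem:Linear}(2), so it realizes $I = \R$. The automaton $f$ realizes $(-\infty,1)$. Its mirror image $\bar f$, obtained by conjugating with the reflection $i \mapsto -i$, realizes $(-1,\infty)$.

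We claim that $f \times \bar f$ realizes $(-1,1)$. Strong transitivity passes to factors, so $D(f \times \bar f) \subseteq D(f) \cap D(\bar f)$. Conversely, if $|v|<q$, the last statement of Theorem~\ref{thm:HalfLine} applies to both $f$ and $\bar f$. A pair of configurations is therefore reached from a product of nonempty open sets at all large enough times, and $v/q \in D(f \times \bar f)$.

Every other interval is the preimage of one of these under a map $\alpha \mapsto (b\alpha+a)/q$, where $a \in \Z$ and $b,q \geq 1$ are integers. Given a CA $g$ on $A^\Z$, let $g'$ be the map $\sigma^a g^q$ regarded as a CA on $(A^b)^\Z$, by grouping the cells into blocks of length $b$. The shift of $(A^b)^\Z$ corresponds to $\sigma^b$, so the direction $v/s$ of $g'$ corresponds to the map $\sigma^{bv+as} g^{qs}$. Using Theorem~\ref{thm:Powers}, we obtain
\[ D(g') = \{ \alpha \in \Q \;|\; (b\alpha+a)/q \in D(g) \}, \]
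which completes the proof.
\end{proof}

\section{Higher Dimensions}

When $d \geq 2$, a moving window can visit a new line at every step. This turns the lack of a uniform time into an obstruction in every nonzero direction.

\begin{theorem}
\label{thm:Higher}
For every $d \geq 2$ there is a cellular automaton $g$ on $(\Sigma^2)^{\Z^d}$ with $D(g) = \{0\}$.
\end{theorem}

\begin{proof}
For $j \in \{1,2\}$, let $f_j$ be the CA on $\Sigma^{\Z^d}$ that applies $f$ independently on each line parallel to the basis vector $e_j$. Let $g = f_1 \times f_2$.

A cylinder constrains only finitely many lines in each of the two components. Given a configuration, the last statement of Theorem~\ref{thm:HalfLine} with $v = 0$ and $q = 1$ provides a common $n$ for which each of these lines has an $n$-fold preimage satisfying its constraint. On the other lines we take arbitrary $n$-fold preimages, which exist since $f$ is surjective. Thus $g$ is strongly transitive.

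Let $v \neq 0$ and $q \geq 1$, and choose $j \in \{1,2\}$ such that $v$ is not parallel to $e_j$. The lines $nv + \Z e_j$ for $n \in \N$ are then pairwise disjoint. Hence there is $x \in \Sigma^{\Z^d}$ such that
\[ (x_{nv+ie_j})_{i \in \Z} \in H_{-qn-1} \qquad \text{for all } n \in \N. \]
By Lemma~\ref{lem:Guard}, every $qn$-fold preimage of $x$ under $f_j$ has a blank tape symbol at $nv$. Let $U$ be the set of configurations with a nonblank tape symbol at the origin. By \eqref{eq:Direction}, we have $x \notin (\sigma^v f_j^q)^n(U)$ for all $n \in \N$. Thus $\sigma^v f_j^q$ is not strongly transitive, and as it is a factor of $\sigma^v g^q$, neither is the latter.
\end{proof}

\section{Questions}

We do not know which sets of directions occur in general. In dimension one, all our examples are open intervals.

\begin{question}
Is $D(g)$ convex in $\Q^d$ for every cellular automaton $g$? Can it be a single point when $d = 1$?
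\end{question}

Our construction relies on the failure of openness. The automaton $K$ maps $(1,0)^\Z$ to the blank tape, which is a limit of tapes having a single guard far to the left, and all preimages of those tapes are blank near the origin. Thus neither $K$ nor $f$ is open.

\begin{question}
Is every open strongly transitive cellular automaton locally eventually onto?
\end{question}

\begin{thebibliography}{9}

\bibitem{CaDeMa26}
N.~Castronuovo, A.~Dennunzio and L.~Margara, Strong transitivity of group cellular automata: characterization and decidability, arXiv:2611.22365 (2026).

\bibitem{HaLaOmRu26}
J.~K. Haugland, N.~S. Larsen, T.~Omland and H.~G. Rustad, Locally eventually onto cellular automata, arXiv:2610.33131 (2026).

\bibitem{He69}
G.~A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, {\em Math. Systems Theory} {\bf 3} (1969) 320--375.

\bibitem{Ka94}
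J.~Kari, Reversibility and surjectivity problems of cellular automata, {\em J. Comput. System Sci.} {\bf 48} (1994) 149--182.

\bibitem{MaMa99}
G.~Manzini and L.~Margara, A complete and efficiently computable topological classification of $D$-dimensional linear cellular automata over $Z_m$, {\em Theoret. Comput. Sci.} {\bf 221} (1999) 157--177.

\bibitem{Mo05}
T.~K.~S. Moothathu, Homogeneity of surjective cellular automata, {\em Discrete Contin. Dyn. Syst.} {\bf 13} (2005) 195--202.

\bibitem{Sa08}
M.~Sablik, Directional dynamics for cellular automata: a sensitivity to initial condition approach, {\em Theoret. Comput. Sci.} {\bf 400} (2008) 1--18.

\end{thebibliography}

\end{document}
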